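\documentclass[twocolumn,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact magnetic thresholds, logarithmic exchange and lifetime of the spin chain in 1D Fermi gases across narrow resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite effective range $r_0$ was predicted to make ferromagnetic (FM) and antiferromagnetic (AFM) bonds coexist in a trapped one-dimensional Fermi gas. That prediction is of first order in $r_0$ and relies on the local density approximation. Here we go beyond both limitations. We derive exact sum rules for the couplings in a harmonic trap, and prove for every particle number that the bonds turn ferromagnetic in strict order from the edges to the center. For large systems the onset is fixed by the mean of the Tracy--Widom distribution. We also solve the resonant zero-energy three-fermion problem in closed form and obtain the spin Hamiltonian through order $r_0^2$. Its leading correction, of order $r_0^2\ln(1/r_0)$, includes a ferromagnetic next-nearest-neighbor exchange. It comes with a spin-dependent loss rate that has no free parameter. These terms shift the FM transition and limit the time available for preparing FM domains.
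\end{abstract}
\maketitle

{\it Introduction.} Near a narrow Feshbach resonance, the coupling of two atoms in one dimension (1D) depends on their collision energy,
\begin{equation}
\frac1{g(E)}=\frac1{g_0}+r_0E\equiv r_0(E-\nu), \label{g}
\end{equation}
where $r_0>0$ is the effective range and $\nu$ is the detuning of the closed-channel molecule. At $r_0=0$, strongly coupled spin-$1/2$ fermions form a Heisenberg chain \cite{Volosniev,Deuretzbacher,Yang}, which has been observed \cite{Murmann}. Its couplings are usually obtained from the local density approximation (LDA) \cite{Deuretzbacher,Marchukov}, or numerically for up to about 35 atoms \cite{Loft}.

Pan, Cui and Chen \cite{PCC} extended this chain to first order in $r_0$. They found that the range-induced exchange scales with density as $n^5$, while the bare one scales as $n^3$. Using the LDA, tested for $N\le6$ atoms, they predicted an FM-AFM-FM pattern in a harmonic trap, ending in a crossing of $N/2+1$ multiplets at the FM transition. Two questions remain. Does the pattern hold for all $N$ without the LDA? And what happens at the crossing, where the first-order central coupling vanishes?

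The second question involves three atoms. For identical bosons and polarized fermions, the effective range is known to break integrability \cite{Yurovsky,Kristensen}. Threshold laws for 1D recombination \cite{Mehta} and the three-body hypervolume of polarized fermions \cite{Wang} are also known. To our knowledge, the three-body terms of the range-induced spin chain have not been determined.

In this work we answer both questions. In trap units ($\hbar=m=\omega_{ho}=1$), we show that the first-order coupling of bond $l$ changes sign exactly at
\begin{equation}
\nu_l=\tfrac25\left(2N-\langle X^2\rangle_l\right), \label{nu}
\end{equation}
where $X$ is the position at which atoms $l$ and $l+1$ collide. We prove that for every $N$
\begin{equation}
\nu_1<\nu_2<\dots<\nu_{\lfloor N/2\rfloor},\qquad \nu_{N-l}=\nu_l. \label{order}
\end{equation}
We also derive the second-order Hamiltonian, Eq.~(\ref{Heff}), and the loss rate, Eq.~(\ref{loss}). Equations (\ref{nu}), (\ref{order}) and the three-body solution are exact. The Hamiltonian follows from a matched asymptotic expansion for $r_0\to0$ at fixed $N$ and $\nu$, with the remainder estimated by power counting.

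{\it Second-order effective spin chain.} By antisymmetry it suffices to work in the sector $x_1<\dots<x_N$. There the wave function $\Psi$ is a vector in the space of $N$ spins and obeys $H_0\Psi=E\Psi$, with $H_0$ the free Hamiltonian in a smooth trap. Define
\begin{gather}
P_{ij}=\tfrac14-{\bf s}_i\cdot{\bf s}_j,\qquad P_l=P_{l,l+1},\nonumber\\
Q_l=\tfrac23(P_l+P_{l+1}+P_{l,l+2}).
\end{gather}
Thus $P_l$ projects a bond on its singlet, and $Q_l$ projects three neighbors on total spin $1/2$.

On the face $F_l$, where $x_l=x_{l+1}=X$, Eq.~(\ref{g}) imposes
\begin{equation}
\Psi=r_0(E-\nu-h_l)\phi_l,\qquad \phi_l=P_l\nabla_l\Psi. \label{bc}
\end{equation}
Here $\nabla_l=\partial_{x_{l+1}}-\partial_{x_l}$, and $h_l$ is the free Hamiltonian of a molecule at $X$ and the other $N-2$ atoms. The function $\phi_l$ is proportional to the closed-channel amplitude. This amplitude and its derivative are continuous when an atom passes through the molecule \cite{Kristensen}.

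The model has a length scale
\begin{equation}
\lambda=(r_0/\sqrt2)^{1/3}
\end{equation}
and a dimer with binding energy $\simeq1/(2\lambda^2)$. We assume that the fast products of recombination into this dimer escape, and impose outgoing waves.

Let $D$ be the free-fermion ground state, with energy $E_0$, normalized on the sector. Put $d_l=\nabla_lD|_{F_l}$. Face integrals run over $X$ and the other coordinates. The first-order couplings of Ref.~\cite{PCC} are
\begin{gather}
J^g_l=\tfrac12\int_{F_l}d_l^2,\qquad J^r_l=\tfrac12\int_{F_l}d_l(E_0-h_l)d_l,\nonumber\\
J_l=r_0J_l^g(\nu_l-\nu),\qquad \nu_l=J^r_l/J^g_l. \label{J}
\end{gather}
For a cluster of $p$ neighbors starting at $l$, define
\begin{equation}
\rho^{(p)}_l(X)=\int\frac{D^2}{\prod_{l\le i<j<l+p}(x_j-x_i)^2}\bigg|_{x_l=\dots=x_{l+p-1}=X}, \label{rho}
\end{equation}
integrated over the other ordered coordinates. Then $\rho_l^{(1)}$ is the density of atom $l$, and $J_l^g=2\int\rho_l^{(2)}dX$. The average $\langle\cdot\rangle_l$ in Eq.~(\ref{nu}) uses the normalized weight $\rho_l^{(2)}$. We call $C_l=\int\rho^{(3)}_ldX$ the triple contact.

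We will show that $E-E_0$ is an eigenvalue of
\begin{align}
H_{\rm eff}={}&-\sum_lJ_lP_l+\sum_{l,k}M_{lk}P_lP_k\nonumber\\
&+\sum_lK_l\Big[\Big(\ln\frac1\lambda+\eta-\frac{i\pi}3\Big)Q_l+\frac{\pi P_{l,l+2}}{3\sqrt3}\Big], \label{Heff}
\end{align}
up to terms of order $r_0^{8/3}$ times logarithms. The constants are
\begin{equation}
K_l=\frac{81\sqrt3}{8\pi}r_0^2C_l,\qquad \eta=\gamma_E+\frac13-\frac{\pi}{9\sqrt3}, \label{K}
\end{equation}
with $\gamma_E$ Euler's constant. The real symmetric matrix $M$ is proportional to $r_0^2$ and is given in Eq.~(\ref{M}).

The leading correction is therefore $\frac13\ln(1/r_0)\sum_lK_lQ_l$. This is a Majumdar--Ghosh interaction \cite{MG} with the ferromagnetic sign. Like Wu's term in the Bose gas \cite{Wu}, its logarithm comes from three-body collisions. In a uniform Fermi sea $C_l=\pi^6n^8/135$, so the sequence $n^3,n^5$ continues with $n^8$. The imaginary part gives each eigenstate the decay rate
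\begin{equation}
\Gamma_{\rm loss}=\frac{27\sqrt3}{4}\,r_0^2\sum_lC_l\langle Q_l\rangle. \label{loss}
\end{equation}
The next two sections derive Eq.~(\ref{Heff}).

{\it Exact three-body solution.} For three neighbors write $x_{l+1}-x_l=\sqrt2R\sin\theta$ and $x_{l+2}-x_{l+1}=\sqrt2R\sin(\frac\pi3-\theta)$. At $R\sim\lambda$, the term $-\frac12\partial_R^2$ in $h_l$ exceeds all other energies in Eq.~(\ref{bc}) by a factor $\lambda^{-2}$. In units of $\lambda$, we therefore need a harmonic function $\Phi$ in the wedge $0<\theta<\pi/3$ with
\begin{equation}
\Phi=\partial_R^2(P\partial_n\Phi)\quad\text{on each side}, \label{wedge}
\end{equation}
and $\Phi\simeq R^3\sin3\theta\,\chi$ at large $R$. Here $\partial_n$ is the inward normal derivative, $P$ is the singlet projector of that side, and $\chi$ is a spin state. For total spin $3/2$ the solution is $R^3\sin3\theta\,\chi$.

For total spin $1/2$, take $e_1=|{\rm singlet}\rangle|{\uparrow}\rangle$ and $e_2=-|{\uparrow}\rangle|{\rm singlet}\rangle$, so that $\langle e_1|e_2\rangle=1/2$. Let $\chi=e_1+\sigma e_2$ with $\sigma=\pm1$, and put $c=\sigma/2$. Then
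\begin{gather*}
P_l\chi=(1+c)e_1,\qquad P_{l,l+2}\chi=(\tfrac12-c)\chi,\\
(P_l-P_{l+1})^2=\tfrac34Q_l.
\end{gather*}
By reflection symmetry, $P\partial_n\Phi$ equals $u(R)e_1$ on one side and $\sigma u(R)e_2$ on the other. The molecular amplitude thus has parity $-\sigma$. Its continuity conditions are $u(0)=0$ for $\sigma=1$ and $u'(0)=0$ for $\sigma=-1$.

We use a Mellin representation. Similar difference equations appear in wedge diffraction \cite{Malyuzhinets} and for three bosons at a narrow resonance in three dimensions \cite{Gogolin}. With $z=\pi s/3$ and $B=(1-3\sigma)/(2\sqrt3)$, define $V(s)$ by $V(0)=1$ and
\begin{equation}
\frac3\pi\frac{V'}{V}=-i+\frac{(s-\frac12)\cos z+\sigma\sin^2z+B\sin z+\frac12\cos3z}{\sin3z}. \label{V}
\end{equation}
Then $V\simeq V_+e^{-i\pi s/2}$ as ${\rm Im}\,s\to+\infty$, and $V\simeq V_-e^{-i\pi s/6}$ as ${\rm Im}\,s\to-\infty$. Also
\begin{equation}
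v\equiv V'(0)=\tfrac13+\tfrac{\pi}{9}B-\tfrac{i\pi}3. \label{v}
\end{equation}
Subtracting Eq.~(\ref{V}) at $s-3$ from its value at $s$ gives $(3\cos z+2\sigma\sin^2z)/\sin3z$. This is the $z$ derivative of $\ln[\sin z/(\cos z-c)]$. Fixing the constant at ${\rm Im}\,s\to+\infty$, we get
\begin{equation}
(\cos z-c)\,V(s)=\sin z\;V(s-3). \label{rec}
\end{equation}
The residues of $V'/V$ at $s=-2,-1,0$ are $\frac{1+\sigma}2,\frac{1-\sigma}2,0$. Hence $V$ is meromorphic, with $V(-2)=0$ for $\sigma=1$ and $V(-1)=0$ for $\sigma=-1$. Its only pole in $-\frac{11}2\le{\rm Re}\,s\le\frac12$ is a simple one at $s=-3$.

The solution is
\begin{align}
\Phi={}&R^3\sin3\theta\,\chi-6(1+c)\int_{\cal C}\frac{ds}{2\pi i}\,\Gamma(-s)V(s)R^s\nonumber\\
&\qquad\times\frac{e_1\sin s(\frac\pi3-\theta)+\sigma e_2\sin s\theta}{\sin z}. \label{Phi}
\end{align}
The contour runs upward along the rays $\arg(s-\frac12)=\mp\pi/4$. On them $\Gamma(-s)$ decays faster than any exponential, so we may differentiate under the integral. In particular $\Phi$ is harmonic.

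To check the boundary conditions, use Eq.~(\ref{rec}):
\begin{align*}
\frac{u}{6(1+c)}&=\frac{R^2}2-\int_{\cal C}\frac{ds}{2\pi i}\Gamma(1-s)V(s-3)R^{s-1}\\
&=V(-1)R-V(-2)\\
&\quad-\int_{\cal C}\frac{ds}{2\pi i}\Gamma(-2-s)V(s)R^{s+2}.
\end{align*}
In the second step we shifted the contour by 3, across the poles at $s=1,2,3$. Two derivatives now give Eq.~(\ref{wedge}), and the zeros of $V$ give the conditions at $R=0$. The recurrence would also allow $V$ to be multiplied by harmonics $e^{2\pi iks/3}$. However, $k=1$ produces an incoming dimer, and the other $k\ne0$ grow too fast for a Mellin transform.

For large $R$, subtract from the integrand its leading form at ${\rm Im}\,s\to+\infty$ and move the contour to ${\rm Re}\,s=-11/2$. The subtracted part gives the outgoing dimer wave $-6(1+c)V_+e_1\exp(iRe^{i\theta})$ and its mirror image. The remaining integral converges absolutely and is $O(R^{-11/2})$. The simple pole at $s=0$ and the double pole at $s=-3$ give the smooth part,
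\begin{align}
\Phi\simeq{}&R^3\sin3\theta\,\chi+6\Big[\Big(1-\frac{3\theta}\pi\Big)P_l+\frac{3\theta}\pi P_{l+1}\Big]\chi\nonumber\\
&-\frac{81}{\pi^2R^3}\Big\{\big(\ln R+\gamma_E+v-\tfrac32\big)\sin3\theta\,\chi\nonumber\\
&\qquad\qquad+\cos3\theta\,\big[(\tfrac\pi3-\theta)e_1-\sigma\theta e_2\big]\Big\}. \label{tail}
\end{align}
In trap units the second term carries a factor $\lambda^3$, the third carries $\lambda^6$, and $\ln R$ becomes $\ln(R/\lambda)$.

{\it Matching to the chain.} We match by a Green identity, as is done for three-body hypervolumes \cite{Tan,Wang}. Let $\chi=\int D\Psi$. Away from triple collisions, $\Psi=D\chi+\sum_kw_kP_k\chi$ to first order. The real functions $w_k\propto r_0$ solve the spinless Dirichlet problem
\begin{gather}
(H_0-E_0)w_k=-J_kD,\qquad \int Dw_k=0,\nonumber\\
w_k|_{F_l}=\delta_{kl}b_l,\qquad b_l=r_0(E_0-\nu-h_l)d_l. \label{w}
\end{gather}
Its solvability condition is Eq.~(\ref{J}).

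Near a triple collision, $D\simeq AR^3\sin3\theta$ and $\Psi\simeq A\Phi$. The product of the three separations is $R^3\sin3\theta/\sqrt2$, and the Cartesian coordinate along the collision line is $\sqrt3X$. Integrating over it and the other atoms gives $\int A^2=\sqrt3C_l/2$. Equation (\ref{K}) therefore reads $K_l=\frac{81}{2\pi}\lambda^6\int A^2$.

Remove tubes $R<R_c$ around the triple collisions, with $\lambda\ll R_c\ll1$. Apply Green's identity to $D$ and the smooth part of $\Psi$. At each order in $r_0$ we drop terms that vanish as $R_c\to0$. This gives
\begin{align*}
(E-E_0)\chi={}&-\frac12\sum_l\int_{F_l}d_l\Psi\\
&+\frac12\sum_l\int_{R=R_c}(D\partial_R\Psi-\Psi\partial_RD).
\end{align*}
Insert Eq.~(\ref{bc}) and move $h_l$ onto $d_l$. There are three contributions.

(i) By Eq.~(\ref{tail}), the surface of tube $l$ gives
\[
K_l\big[\ln(R_c/\lambda)+\gamma_E+v-\tfrac32\big]Q_l\chi .
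\]
The $\cos3\theta$ term adds $1/6$ inside the bracket, and the derivative of the logarithm cancels it.

(ii) Moving $h_l$ leaves $\frac12\lambda^3(3R_c^2U'-6R_cU)\int A^2$ at the rim of each tube, where $U(R)$ is the sum of $P\partial_n\Phi$ over the two sides. The $R^2$ term of $U$ drops out. Its next term is
\[
-\frac{18\lambda^3}{\pi R}(P_l-P_{l+1})^2\chi=-\frac{27\lambda^3}{2\pi R}Q_l\chi,
\]
which contributes $\frac32K_lQ_l\chi$.

(iii) The faces give
\[
-\sum_lJ_lP_l\chi-(E-E_0)Z\chi-\frac12\sum_{l,k}\int_{F_l}b_l\nabla_lw_k\,P_lP_k\chi,
\]
with $Z=r_0\sum_lJ^g_lP_l$. Near a tube $b_l\to6\lambda^3A$. The same $1/R$ term then makes the last sum diverge as $-\ln R_c\sum_lK_lQ_l\chi$, which cancels the cutoff in (i).

Add the three parts and symmetrize with $(1+Z)^{1/2}$. In Eq.~(\ref{v}), $B$ acts as $(3P_{l,l+2}-Q_l)/\sqrt3$. The result is Eq.~(\ref{Heff}), with
\begin{equation}
M_{lk}=\frac{r_0}2(J^g_lJ_k+J_lJ^g_k)-\frac12\,{\rm f.p.}\!\int_{F_l}b_l\nabla_lw_k. \label{M}
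\end{equation}
Here f.p.\ means that the $\ln R_c$ term is omitted. Green's identity for $w_l$ and $w_k$ shows that $M$ is symmetric. The first neglected terms come from relative corrections of order $\lambda^2$ to Eq.~(\ref{wedge}), and are of order $\lambda^8$.

The loss rate can be checked independently from the dimer flux. The odd part of Eq.~(\ref{V}) integrates to $V(s)V(-s)=(\cos z+c)/(1+c)$. Since $e^{iz}V$ is real for real $s$, this gives $|V_+|^2=1/(2+\sigma)$. Each of the two dimer waves then has squared amplitude $9|\chi|^2$. Its flux is $3/2$ times this, with $1/2$ from the open channel and $1$ from the closed one. For normalized $\chi$ the total is $27\lambda^6\int A^2=\frac{27\sqrt3}4r_0^2C_l$, in agreement with Eq.~(\ref{loss}).

{\it Exact Heisenberg couplings.} From now on the trap is harmonic. Then $D^2\propto e^{-\sum x_i^2}\prod_{i<j}(x_j-x_i)^2$, and the $x_i$ are the ordered eigenvalues of the Gaussian unitary ensemble. With $\kappa(x)=2N-x^2$, we find
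\begin{align}
J^g_l&=-2\sum_{i\le l}\langle x_i\rangle,\qquad
J^r_l=-\frac43\sum_{i\le l}\langle x_i\kappa(x_i)\rangle, \label{sum}\\
C_l&=\frac8{135}\sum_{i\le l}(l+1-i)\Big\langle\tfrac32-\kappa(x_i)(2N-6x_i^2)\Big\rangle. \label{sumC}
\end{align}
The first relation simply balances the trap force against the contact pressure. Our proof resolves by particle index the known differential equations for Gaussian-ensemble densities and moments of characteristic polynomials \cite{Gotze,Rahman}. The new ingredient is the boundary term.

Up to a constant, the integrand of Eq.~(\ref{rho}) is
\[
W=e^{-pX^2}\prod_k(X-x_k)^{2p}e^{-x_k^2}\prod_{i<k}(x_k-x_i)^2,
\]
where $i,k$ label the $N-p$ other atoms. Write $[f]$ for the integral of $fW$ over them, and $\rho=[1]$. Set $t_k=1/(X-x_k)$ and
\[
T_1=\sum_kt_k-X,\quad T_2=\sum_kt_k^2+1,\quad T_{j\ge3}=\sum_kt_k^j .
\]
Then $\partial_XT_j=-jT_{j+1}$. Direct differentiation gives, for $G_j=W^{-1}\sum_k\partial_{x_k}(t_k^jW)$,
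\begin{align*}
G_1&=-2pT_2+T_1^2+\kappa(X),\\
G_2&=-2pT_3+2T_1T_2+2X,\\
G_4&=-2pT_5+2T_1T_4+2T_2T_3.
\end{align*}
Give $T_j$ degree $j$, and let $f$ be a monomial in the $T_j$ of degree $q$. Differentiation in $X$ and integration by parts give
\begin{align}
[f]'&=[\partial_Xf+2pT_1f]-\delta_{q,2p}\,\beta, \label{A}\\
0&=\Big[G_jf+\sum_kt_k^j\partial_{x_k}f\Big]+\delta_{q+j,2p}\,\beta, \label{B}
\end{align}
for $q\le2p$ and $q+j\le2p$, respectively. The boundary term $\beta=\rho_l^{(p+1)}-\rho^{(p+1)}_{l-1}$ arises when a neighbor reaches $X$. Clusters that extend beyond the chain count as zero.

Equation (\ref{A}) with $f=1,T_1$ and Eq.~(\ref{B}) with $(j,f)=(1,1)$ yield
\begin{equation}
(4p^2-1)[T_2]=2p\,\kappa\rho+\frac{\rho''}{2p}. \label{T2}
\end{equation}
Near $F_l$, with $x=x_{l+1}-x_l$, the product form of $D$ gives $D=\frac12d_lx(1-\frac14T_2x^2+\dots)$. The Schr\"odinger equation at order $x$ then gives $(E_0-h_l)d_l=\frac32T_2d_l$. By Eq.~(\ref{T2}) with $p=2$,
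\begin{equation}
\nu_l=\tfrac32\langle T_2\rangle_l=\tfrac25\langle\kappa\rangle_l .
\end{equation}
This proves Eq.~(\ref{nu}). It also shows that $\nu_l>3/2$ for $N\ge3$.

For $p=1$, Eq.~(\ref{A}) with $f=T_2$ and Eq.~(\ref{B}) with $(j,f)=(2,1)$ give $[T_2]'=-2X\rho-2\beta$. With Eq.~(\ref{T2}) this becomes
\begin{equation}
\rho_l^{(2)}-\rho^{(2)}_{l-1}=-X\rho-\Big(\frac{\kappa\rho}3+\frac{\rho''}{12}\Big)',\quad \rho=\rho_l^{(1)}. \label{one}
\end{equation}
Integrating against $2$ and $\frac45\kappa$, and summing over the index, proves Eq.~(\ref{sum}).

For $p=2$, add Eq.~(\ref{B}) for $(j,f)=(4,1)$ and $(2,T_2)$. Then subtract half of Eq.~(\ref{A}) for each of $f=T_4$ and $f=T_2^2$. All terms of degree five cancel, leaving
\[
3\beta=-2X[T_2]-\tfrac12[T_4+T_2^2]' .
\]
Hence $C_l-C_{l-1}=-\frac8{45}\int X\kappa\rho_l^{(2)}dX$. Integrating Eq.~(\ref{one}) against $X\kappa$ now proves Eq.~(\ref{sumC}).

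{\it Ordering of the thresholds.} We now prove Eq.~(\ref{order}). Write $a_l=\langle x_l\rangle$. Two sets of bounds are needed.

The first is
\begin{equation}
a_l\le\langle X\rangle_l\le a_{l+1}. \label{inter}
\end{equation}
Use the variables $\zeta=-x_l$ and $y_j=x_j-x_l$ for $j\ne l$. All mixed second derivatives of $\ln D^2$ are then nonnegative, and the sector is closed under coordinatewise maxima and minima. Such a density is multivariate totally positive of order two, and so are its marginals \cite{Karlin}. It follows that the conditional mean of $x_l$ is nonincreasing in the gap $y_{l+1}$. Its value at zero gap is $\langle X\rangle_l$, which proves the lower bound. Reflection gives the upper one.

Second, $\rho^{(p)}_l$ is $e^{-pX^2}$ times a log-concave function, because marginals of log-concave functions are log-concave \cite{Prekopa}. For such a density $\rho$ with mean $a$, introduce the Stein kernel $\tau(x)=\rho(x)^{-1}\int_x^\infty(t-a)\rho(t)dt$. It obeys $\langle(x-a)f\rangle=\langle\tau f'\rangle$ and the standard bound $0\le\tau\le1/(2p)$. Indeed,
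\[
\Big(\frac1{2p}-\tau\Big)\rho=\int_x^\infty\Big(-\frac{\rho'}{2p\rho}-t+a\Big)\rho\,dt\ge0,
\]
since the bracket is nondecreasing and has mean zero. In particular, the variance is at most $1/(2p)$. The center of mass is an independent Gaussian of variance $1/(2N)$, so
\begin{equation}
\frac1{2N}\le\langle X^2\rangle_l-\langle X\rangle_l^2\le\frac14. \label{var}
\end{equation}
For $p=1$ we have $\langle x^3\rangle=a\langle x^2\rangle+2\langle\tau x\rangle$ and $2\tau x\le(x+|x|)/2$. If $a=a_l>0$, this gives
\begin{equation}
\frac{\langle x_l^3\rangle}{a}\le a^2+1+\frac12\sqrt{1+\frac1{2a^2}}. \label{third}
\end{equation}

By reflection symmetry it suffices to show $\nu_{l-1}>\nu_l$ for $N/2+1\le l\le N-1$. In this range $N\ge4$ and $a=a_l>0$. By Eq.~(\ref{sum}), $\nu_{l-1}$ is a weighted mean of $\nu_l$ and $2\langle x_l\kappa(x_l)\rangle/(3a)$, with positive weights. Using Eq.~(\ref{nu}), the claim is therefore equivalent to
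\begin{equation}
\langle x_l^3\rangle/a<\langle X^2\rangle_l+\nu_l. \label{goal}
\end{equation}

Suppose $a^2\ge N/4$. The right side of Eq.~(\ref{third}) is then at most $a^2+\frac32+\frac1{2N}$. So Eq.~(\ref{goal}) follows from Eqs.~(\ref{inter}), (\ref{var}) and $\nu_l>3/2$.

Suppose instead that $a^2<N/4$. Then
\[
\langle X^2\rangle_l+\nu_l=\tfrac45N+\tfrac35\langle X^2\rangle_l>a^2+\tfrac7{10}N .
\]
Since $a_{l-1}\ge a_{N+1-l}=-a$, the gap $\delta=x_l-x_{l-1}$ has mean at most $2a$. Jensen's inequality and Eq.~(\ref{T2}) with $p=1$ give
\[
\frac1{4a^2}\le\langle\delta^{-2}\rangle\le\langle T_2\rangle-1\le\frac{4N}3-1 .
\]
The right side of Eq.~(\ref{third}) is thus at most $a^2+1+\frac12\sqrt{8N/3-1}$. This is below $a^2+\frac7{10}N$, because $8N/3-1<(7N/5-2)^2$ for $N\ge4$. The proof of Eq.~(\ref{order}) is complete.

{\it Spatially modulated magnetism.} Consider first the leading Hamiltonian $-\sum_lJ_lP_l$, and let $\nu_{j-1}<\nu<\nu_j$, with $\nu_0=-\infty$ and $j\le N/2$. By Eq.~(\ref{order}), exactly $j$ spins at each end are joined by FM bonds, and all other bonds are AFM. The pattern proposed in Ref.~\cite{PCC} thus holds for every $N$.

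The ground-state spin follows from the Lieb--Mattis theorem \cite{LM}. It equals $|N_A-N_B|/2$ for a connected system whose AFM bonds join two sublattices $A,B$ and whose FM bonds stay within them. For even $N$, reflection exchanges the sublattices. The ground state is therefore a singlet up to $\nu_{N/2}$, where it jumps to $S=N/2$. For odd $N$ both end domains lie on the same sublattice, and $S=j-\frac12$. Odd chains thus reach the ferromagnet through a staircase of ferrimagnets.

We can also quantify the LDA of Ref.~\cite{PCC}, which replaces $\langle X^2\rangle_l$ by $(a_l+a_{l+1})^2/4$. Equations (\ref{inter}) and (\ref{var}) give
\begin{equation}
|\nu_l-\nu_l^{\rm LDA}|\le\tfrac1{10}+\tfrac25|a_{l+1}^2-a_l^2|.
\end{equation}
For even $N$ they place the FM transition at
\begin{equation}
\frac{4N}5-\frac1{10}\le\nu_{N/2}\le\frac{4N}5-\frac1{5N}.
\end{equation}

At the edge, the relative error of the LDA does not vanish for large $N$. The variables $\sqrt2N^{1/6}(x_i-\sqrt{2N})$ with $i=N,N-1$ converge in law \cite{TW}. The limits have means $\mu_1=-1.7711$ (the Tracy--Widom mean) and $\mu_2=-3.6754$ \cite{Bornemann}. For log-concave densities, convergence in law implies convergence of moments \cite{Cule}. Since $\nu_1=\frac23\langle x_N\kappa(x_N)\rangle/a_N$, the first FM bonds appear at
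\begin{equation}
\nu_1\simeq\tfrac43|\mu_1|N^{1/3}=2.361\,N^{1/3}.
\end{equation}
The LDA gives $\frac25|\mu_1+\mu_2|N^{1/3}=2.179\,N^{1/3}$, which is about $8\%$ too low.

We now include the second order, for even $N\ge4$ and $\nu-\nu_{N/2}=O(r_0\ln r_0)$. Because Eq.~(\ref{order}) is strict, all bonds but the central one are FM with strength of order $r_0$. They lock each half of the chain into spin $N/4$, and mixing with other states enters only at order $r_0^3\ln^2r_0$.

In this subspace $P_{ik}$ vanishes if $i$ and $k$ lie in the same half. Otherwise its projection on total spin $S$ is
\begin{equation}
\Lambda_S=\frac2{N^2}\Big[\frac N2\Big(\frac N2+1\Big)-S(S+1)\Big].
\end{equation}
Only the two triples that contain the central bond survive, each with $Q_l\to\frac43\Lambda_S$. Equation (\ref{Heff}) then gives
\begin{align}
\frac{E_S-E_0}{\Lambda_S}={}&-J_{N/2}+M_{N/2,N/2}\nonumber\\
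&+\frac83K_{N/2}\Big(\ln\frac1\lambda+\eta+\frac{\pi}{4\sqrt3}-\frac{i\pi}3\Big)
\end{align}
for $S<N/2$, while $E_{N/2}=E_0$.

The real parts of all $N/2+1$ levels therefore still cross at one point through order $r_0^2$. That point moves to
\begin{equation}
\nu_*=\nu_{N/2}-\frac{9\sqrt3}{\pi}\frac{C_{N/2}}{J^g_{N/2}}\,r_0\ln\frac1{r_0}+O(r_0),
\end{equation}
so the FM region grows. At the crossing the levels differ by their widths,
\begin{equation}
\Gamma_{\rm loss}(S)=18\sqrt3\,r_0^2\,C_{N/2}\Lambda_S. \label{width}
\end{equation}
The loss occurs only at the domain wall, and it vanishes in the ferromagnet.

{\it Consequences for the tunneling experiment.} Reference \cite{PCC} proposes to follow the singlet adiabatically to the crossing. There the probability of complete spin separation, measured by tunneling \cite{Murmann}, is $1/(N/2+1)$. Along this sweep the gap in the singlet sector is of order $r_0$, while the loss rate is of order $r_0^2$. At fixed $N$, the sweep time must therefore satisfy $r_0^{-1}\ll t\ll r_0^{-2}$.

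The prefactors matter in practice. For $N=4$, a Gaussian integral gives $C_1=C_2=320/(27\sqrt3\pi)$. Every singlet has $Q_1=Q_2=1$, so throughout the sweep
\begin{equation}
\Gamma_{\rm loss}=\frac{160}{\pi}r_0^2 .
\end{equation}
The integrals in Eq.~(\ref{J}) are also elementary, and give $\nu_1=2.646$, $\nu_2=3.132$ and $J^g_1=3.575$. The singlet gap at the crossing is then $2|J_1|=3.47r_0$. At $r_0=0.02$, the value used for tunneling in Ref.~\cite{PCC}, these leading-order formulas give a width of about $0.3$ times the gap. A nearly lossless adiabatic sweep needs a smaller range. The loss is also a probe in its own right, since by Eq.~(\ref{width}) it measures the total spin of the two domains.

{\it Final remark.} We have established the range-induced magnetic pattern for all particle numbers, and found the leading correction and lifetime of the spin chain. The matrix $M$ is fixed by the linear problem (\ref{w}), but we have not evaluated it in closed form. It affects neither the logarithmic shift nor the widths (\ref{width}).

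The coefficient of the logarithm is generated at $R\gg\lambda$ and depends only on $r_0$ and $C_l$. The constants beside it, including the loss, assume that the 1D two-channel model holds at distances of order $\lambda$. This requires $\lambda$ to be large compared with the transverse size of the waveguide, since transverse excitations add three-body forces \cite{Gradova}. Extending the second-order theory to $N\to\infty$ at fixed $r_0n^3$ remains open.

\end{document}
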